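\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\tmix}{t_{\textsc{mix}}}
\newcommand{\trel}{t_{\textsc{rel}}}

\title{The interchange process on products,\\ without the octopus inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Hermon and Salez (2021) which compares the interchange process on a cartesian product of graphs with random transpositions, and which settled Wilson's conjecture for the hypercube. The original argument combines the octopus inequality with a local limit theorem. Ours needs neither: it adds the coordinates one at a time, using only the Cauchy--Schwarz inequality and the rule for conjugating a transposition. It also gives explicit constants, and applies to factors of arbitrary sizes.
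\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Interchange process}
Consider a finite connected graph $G=(V_G,E_G)$ with at least two vertices. Put distinct labels on the vertices, and swap the two labels on each edge at unit rate. The resulting Markov chain on the symmetric group $\fS(V_G)$ is called the \emph{interchange process}. It is reversible for the uniform law, with Dirichlet form
\begin{equation}
\cE_G(f) \ := \ \frac{1}{2|V_G|!}\sum_{\sigma\in\fS(V_G)}\ \sum_{\{x,y\}\in E_G}\left(f(\sigma\tau_{xy})-f(\sigma)\right)^2,
\end{equation}
where $\tau_{xy}$ transposes $x$ and $y$. On the complete graph $\cK$ with vertex set $V_G$, this chain is the random transposition shuffle, analyzed by Diaconis and Shahshahani \cite{DS}. What is known about that shuffle can be carried over to $G$ at a cost measured by the \emph{comparison constant}
\begin{equation}
\chi_G \ := \ \min\left\{c\ge 0\colon\ \cE_\cK(f)\le c\,\cE_G(f)\textrm{ for all }f\colon\fS(V_G)\to\R\right\}.
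\end{equation}
For instance, the total-variation mixing time of the interchange process satisfies
\begin{equation}
\label{transfer}
\tmix(G) \ \lesssim \ \frac{\chi_G}{|V_G|}\,\log|V_G|,
\end{equation}
see \cite[Lemma 6]{AK}. The symbols $\lesssim$ and $\asymp$ hide universal constants only.

\subsection{Earlier work}
The classical way to bound $\chi_G$ is the path method of Diaconis and Saloff-Coste \cite{DSC}, which is not sharp in high dimension. The test case is the hypercube $\Z_2^n$, where Wilson \cite[Section 9.1]{Wilson} proved $\tmix\gtrsim n$ and predicted a matching upper bound. Alon and Kozma \cite{AK} obtained $\tmix\lesssim n\log n$. Their idea was to iterate the \emph{octopus inequality}, the difficult estimate behind the proof of Aldous' spectral gap conjecture by Caputo, Liggett and Richthammer \cite{CLR}.

Hermon and Salez \cite{HS} removed the logarithm, by showing that $\chi_G$ has order $|V_G|$ on all products of graphs of a fixed size. They iterate the octopus inequality until half of the coordinates are refreshed. They then use a local limit theorem to replace this law and the uniform law by mixtures of Hamming spheres, and they compare the two mixtures along paths of length two.

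More recently, Hermon, Kozma and Salez \cite[Proposition 3]{HKS} recast the iteration as a general comparison between a graph and its heat kernel. From it, Alon \cite{Alon} derived eigenvalue bounds of the expected order on every graph, for the representations whose first row holds at least half of the boxes. His extension to the other representations is conditional on a conjecture. All these works rest on the octopus inequality. The purpose of this note is to show that, on products, one can do without it.

\section{Results}
\subsection{Comparison constant and mixing time}
The \emph{cartesian product} $G_1\times\cdots\times G_n$ has vertex set $V_{G_1}\times\cdots\times V_{G_n}$. Two vertices are adjacent when they differ in a single coordinate $k$, and their $k$-th coordinates are adjacent in $G_k$. The product has \emph{side-length} $\ell$ if every factor has vertex set $\{1,\ldots,\ell\}$. Here is the main theorem of \cite{HS}, with the dependence on $\ell$ made explicit.

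\begin{theorem}[Comparison]\label{th:main}
If $G$ is a connected product graph of side-length $\ell\ge 2$, in any dimension, then
\begin{equation}
\frac{|V_G|}{\ell} \ \le \ \chi_G \ \le \ 84\,\ell^2\,|V_G|.
\end{equation}
\end{theorem}

Together with (\ref{transfer}) and Wilson's lower bound, this recovers his prediction.

\begin{corollary}[Mixing time]
Under the same assumptions, $\tmix(G)\lesssim \ell^2\log|V_G|$. On the hypercube, $\tmix(\Z_2^n)\asymp n$.
\end{corollary}

The applications to macroscopic cycles and to the exclusion process in \cite{HS} are deduced there from Theorem \ref{th:main}, so they also follow from the present proof.

\subsection{Tensorization}
The argument does not need the factors to be small, or of equal sizes. It gives the following.

\begin{theorem}[Tensorization]\label{th:tensor}
Let $G_1,\ldots,G_n$ be connected graphs with at least two vertices each. Their product $G$ satisfies
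\begin{equation}
\frac{\chi_G}{|V_G|} \ \le \ 42\,\max_{1\le k\le n}\frac{\chi_{G_k}}{|V_{G_k}|}.
\end{equation}
\end{theorem}

For example, products of cliques of size $\ell$ satisfy $\chi_G\asymp|V_G|/\ell$, uniformly in both $\ell$ and $n$. More generally, it is conjectured in \cite{HS} that $\chi_G\lesssim|V_G|\,\trel(G)$ on every connected graph, where $\trel(G)$ is the relaxation time of a single label. Since $\trel(G)=\max_k\trel(G_k)$ on a product, any family of graphs which obeys this conjecture still does after one adds all products of its members.

\section{Proof of the main result}
\subsection{Proof outline}
Fix a finite set $V$ and a function $f\colon\fS(V)\to\R$. We work in the real $L^2$ space of the uniform law on $\fS(V)$. For $x,y\in V$, define $(T_{xy}g)(\sigma):=g(\sigma\tau_{xy})$, with $T_{xx}:=I$. These operators are self-adjoint isometries, and they multiply like the corresponding transpositions. The \emph{cost} of swapping $x$ and $y$ is
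\begin{equation}
\label{def:D}
D(x,y) \ := \ \|f-T_{xy}f\|^2 \ = \ 2\|f\|^2-2\langle f,T_{xy}f\rangle,
\end{equation}
so that $\cE_G(f)=\frac12\sum_{\{x,y\}\in E_G}D(x,y)$ for any graph $G$ on $V$. The proof has three steps.
\begin{enumerate}
\item We consider two layers of $m$ vertices joined by a matching. The average cost of a swap across the layers is at most $1+O(1/m)$ times the average cost within a layer, plus a constant times the average cost of a matching edge (Section \ref{sec:layers}). This is the main point.
\item We apply this estimate once per coordinate. The layers at least double in size each time, so the losses $O(1/m)$ are summable (Section \ref{sec:ES}).
\item We are left with swaps that change one coordinate, and these take place inside a copy of a single factor (Section \ref{sec:final}).
\end{enumerate}
Changing one coordinate at a time is the usual route to the Efron--Stein inequality \cite{ES,Steele}. Summable losses along doubling scales are also a familiar device; they appear in \cite{AK}, with the doubling taking place in time. The last step is standard \cite{DSC}.

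\subsection{Two layers}
\label{sec:layers}
We begin with an almost-orthogonality estimate, in the spirit of the Cotlar--Stein lemma.

\begin{lemma}[Almost orthogonality]\label{lm:orth}
Let $(P_j)$ be finitely many commuting orthogonal projections. Let $(Q_j)$ be operators of norm at most $1$ such that $Q_j=Q_jP_j+P_jQ_j$, and such that $Q_j$ commutes with $P_k$ for all $k\ne j$. Then
\begin{equation}
\Big\|\sum_j Q_jf\Big\| \ \le \ 2\sum_j\|P_jf\|+\Big(\sum_j\|Q_jf\|^2\Big)^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
Set $\Delta:=\sum_j\|P_jf\|$, and write $\sum_jQ_jf=\sum_jQ_jP_jf+\sum_jP_jQ_jf$. The first sum has norm at most $\Delta$. For the second, observe that when $j\ne k$,
\begin{equation*}
\langle P_jQ_jf,P_kQ_kf\rangle \ = \ \langle P_kQ_jf,P_jQ_kf\rangle \ = \ \langle Q_jP_kf,Q_kP_jf\rangle \ \le \ \|P_jf\|\,\|P_kf\|.
\end{equation*}
Expanding the square gives $\|\sum_jP_jQ_jf\|^2\le\Delta^2+\sum_j\|Q_jf\|^2$, and the claim follows.
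\end{proof}

\begin{lemma}[Two layers]\label{lm:layers}
Let $x_1,\ldots,x_m,y_1,\ldots,y_m$ be distinct elements of $V$. Denote the average costs across the layers, within the layers, and along the matching by
\begin{equation*}
a:=\frac1{m^2}\sum_{i,j}D(x_i,y_j),\qquad
w:=\frac1{2m^2}\sum_{i,j}\big(D(x_i,x_j)+D(y_i,y_j)\big),\qquad
b:=\frac1m\sum_iD(x_i,y_i).
\end{equation*}
Then
\begin{equation}
\label{layers}
a-w \ \le \ 21\,b+\frac{a+w}{8m}.
\end{equation}
\end{lemma}
\begin{proof}
For $i\ne j$, introduce the operators
\begin{equation*}
P_i:=\frac{I-T_{x_iy_i}}{2},\qquad\qquad
Q_{ij}:=\frac{T_{x_ix_j}+T_{y_iy_j}-T_{x_iy_j}-T_{y_ix_j}}{4}.
\end{equation*}
The $P_i$ are commuting orthogonal projections, and each $Q_{ij}$ is self-adjoint with norm at most $1$. Conjugation by $T_{x_ky_k}$ exchanges the symbols $x_k$ and $y_k$. It therefore turns $Q_{ij}$ into $-Q_{ij}$ if $k\in\{i,j\}$, and leaves it unchanged otherwise. Equivalently,
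\begin{equation}
\label{relations}
Q_{ij}=Q_{ij}P_k+P_kQ_{ij}\quad\textrm{if }k\in\{i,j\},\qquad\qquad
Q_{ij}P_k=P_kQ_{ij}\quad\textrm{if }k\notin\{i,j\}.
\end{equation}
Set $\Delta:=\sum_i\|P_if\|$ and $R_i:=(\sum_{j\colon j\ne i}\|Q_{ij}f\|^2)^{1/2}$. Taking $k=i$ in (\ref{relations}) shows that $\langle f,Q_{ij}f\rangle=2\langle P_if,Q_{ij}f\rangle$. Moreover, for fixed $i$, Lemma \ref{lm:orth} applies to the families $(P_j)_{j\ne i}$ and $(Q_{ij})_{j\ne i}$. Summing over ordered pairs, we get
\begin{align}
\sum_{i\ne j}\langle f,Q_{ij}f\rangle
\ &= \ 2\sum_i\Big\langle P_if,\sum_{j\colon j\ne i}Q_{ij}f\Big\rangle
\ \le \ 2\sum_i\|P_if\|\,(2\Delta+R_i)\nonumber\\
&\le \ 20m\sum_i\|P_if\|^2+\frac1{16m}\sum_iR_i^2.\label{key}
\end{align}
The second line uses $\Delta^2\le m\sum_i\|P_if\|^2$ and $2uv\le 16mu^2+v^2/(16m)$.

It remains to express the three sums in (\ref{key}) through $a$, $w$ and $b$. By (\ref{def:D}),
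\begin{align*}
\langle f,Q_{ij}f\rangle \ &= \ \tfrac18\big(D(x_i,y_j)+D(y_i,x_j)-D(x_i,x_j)-D(y_i,y_j)\big),\\
\|Q_{ij}f\|^2 \ &\le \ \tfrac14\big(D(x_i,y_j)+D(y_i,x_j)+D(x_i,x_j)+D(y_i,y_j)\big),
\end{align*}
where the inequality holds because $Q_{ij}f$ is the average of four vectors of the form $\pm(f-Tf)$. Since also $\|P_if\|^2=\frac14D(x_i,y_i)$, we find
\begin{equation*}
\sum_{i\ne j}\langle f,Q_{ij}f\rangle=\frac{m^2}{4}\Big(a-w-\frac bm\Big),\qquad
\sum_i\|P_if\|^2=\frac{mb}{4},\qquad
\sum_iR_i^2\le\frac{m^2}{2}(a+w).
\end{equation*}
Thus (\ref{key}) yields $a-w-\frac bm\le 20b+\frac{a+w}{8m}$, which implies (\ref{layers}).
\end{proof}

\subsection{Adding the coordinates}
\label{sec:ES}
Now suppose that $V=V_1\times\cdots\times V_n$, with $|V_k|\ge2$ for every $k$. Let $X$ and $Y$ be independent and uniform on $V$, and let $X^{(k)}$ be the vector $X$ with $X_k$ replaced by $Y_k$.

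\begin{proposition}[Efron--Stein inequality for swaps]\label{pr:ES}
We have
\begin{equation}
\EE\left[D(X,Y)\right] \ \le \ 42\sum_{k=1}^n\EE\left[D(X,X^{(k)})\right].
\end{equation}
\end{proposition}
\begin{proof}
Define
\begin{equation*}
a_k:=\EE\left[D\big(X,(Y_1,\ldots,Y_k,X_{k+1},\ldots,X_n)\big)\right],\qquad
b_k:=\EE\left[D(X,X^{(k)})\right],
\end{equation*}
so that $a_0=0$ and $a_n=\EE[D(X,Y)]$. Fix $k\ge1$, and consider the two random layers
\begin{equation*}
x_i:=(i,X_k,X_{k+1},\ldots,X_n),\qquad y_i:=(i,Y_k,X_{k+1},\ldots,X_n),
\end{equation*}
indexed by $i\in V_1\times\cdots\times V_{k-1}$. Their size is $m\ge2^{k-1}$, with $m=1$ when $k=1$. Inequality (\ref{layers}) holds by Lemma \ref{lm:layers} if $X_k\ne Y_k$. It also holds if $X_k=Y_k$, because then $a=w$ and $b=0$. The expectations of $a$, $w$ and $b$ are respectively $a_k$, $a_{k-1}$ and $b_k$. Hence, with $M:=\max(a_1,\ldots,a_n)$,
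\begin{equation*}
a_k-a_{k-1} \ \le \ 21\,b_k+\frac{a_k+a_{k-1}}{8m} \ \le \ 21\,b_k+\frac{M}{2^{k+1}}.
\end{equation*}
Summing from $k=1$ up to an index at which the maximum is attained, we obtain $M\le21\sum_{k=1}^nb_k+M/2$. Therefore $a_n\le M\le42\sum_{k=1}^nb_k$.
\end{proof}

\subsection{Conclusion}
\label{sec:final}
\begin{proof}[Proof of Theorem \ref{th:tensor}]
Write $V:=V_G$, $V_k:=V_{G_k}$ and $\kappa:=\max_k\chi_{G_k}/|V_k|$. A \emph{$k$-line} is a subset $L\subseteq V$ obtained by fixing all coordinates except the $k$-th; it induces a copy of $G_k$. Apply the definition of $\chi_{G_k}$ to the function $\rho\mapsto f(\sigma\rho)$ on $\fS(L)$, and average over $\sigma\in\fS(V)$. This gives
\begin{equation*}
\sum_{\{x,y\}\subseteq L}D(x,y) \ \le \ \chi_{G_k}\sum_{\{x,y\}\in E_G,\ \{x,y\}\subseteq L}D(x,y).
\end{equation*}
Each edge of $G$ lies in exactly one line, so
\begin{equation*}
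\sum_{k=1}^n\EE\left[D(X,X^{(k)})\right]
\ = \ \sum_{k=1}^n\frac{2}{|V|\,|V_k|}\sum_{k\textrm{-lines }L}\ \sum_{\{x,y\}\subseteq L}D(x,y)
\ \le \ \frac{4\kappa}{|V|}\,\cE_G(f).
\end{equation*}
Since $\cE_\cK(f)=\frac{|V|^2}{4}\EE[D(X,Y)]$, Proposition \ref{pr:ES} yields $\cE_\cK(f)\le42\kappa|V|\,\cE_G(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For the upper bound, Theorem \ref{th:tensor} leaves us to check that $\chi_H\le2\ell^3$ for any connected graph $H$ on $\ell$ vertices. Take $V=V_H$, and join two vertices $x\neq y$ by a simple path with edges $e_1,\ldots,e_r$, where $r<\ell$. Then $T_{xy}=T_{e_1}\cdots T_{e_{r-1}}T_{e_r}T_{e_{r-1}}\cdots T_{e_1}$. Linear isometries $U,U'$ satisfy $\|f-UU'f\|\le\|f-Uf\|+\|f-U'f\|$, so
\begin{equation*}
D(x,y) \ \le \ \Big(2\sum_{i=1}^r\sqrt{D(e_i)}\Big)^2 \ \le \ 4\ell\sum_{e\in E_H}D(e).
\end{equation*}
There are fewer than $\ell^2/2$ pairs $\{x,y\}$, whence $\chi_H\le2\ell^3$.

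For the lower bound, let $A$ be the set of vertices of $G$ whose first coordinate is $1$. Fix $v\in V_G$ and take $f(\sigma):={\bf 1}_A(\sigma^{-1}(v))$. Then $D(x,y)=2/|V_G|$ if exactly one of $x,y$ is in $A$, and $D(x,y)=0$ otherwise. Each vertex of $A$ has $(\ell-1)|V_G|/\ell$ neighbors outside $A$ in $\cK$, and at most $\ell-1$ in $G$. Hence $\chi_G\ge\cE_\cK(f)/\cE_G(f)\ge|V_G|/\ell$.
\end{proof}

\begin{remark}[A variant through the octopus inequality]\upshape
Although this is not needed above, the original route can also be shortened. For a symmetric stochastic matrix $P$ on $V$ and $t\ge0$, the consequence of the octopus inequality proved in \cite[Proposition 3]{HKS} reads
\begin{equation*}
\sum_{x,y}e^{t(P-I)}(x,y)\,D(x,y) \ \le \ t\sum_{x,y}P(x,y)\,D(x,y).
\end{equation*}
Let $P$ refresh a uniformly chosen coordinate, and let $t=n\ln2$. Following the idea from \cite{HS} of refreshing half of the coordinates, let each $Z_k$ equal $X_k$ or $Y_k$ according to independent fair coins. Both $(X,Z)$ and $(Z,Y)$ have law $e^{t(P-I)}(x,y)/|V|$. Moreover $\sqrt{D(X,Y)}\le2\sqrt{D(X,Z)}+\sqrt{D(Z,Y)}$, by the conjugation used in the last proof. Minkowski's inequality then gives Proposition \ref{pr:ES} with $9\ln2$ in place of $42$.
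\end{remark}

\begin{thebibliography}{99}

\bibitem{Alon}
G.~Alon.
\newblock Spectral comparison on Specht modules and mixing of the interchange process.
\newblock arXiv:2610.22151, 2026.

\bibitem{AK}
G.~Alon and G.~Kozma.
\newblock Comparing with octopi.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56(4):2672--2685, 2020.

\bibitem{CLR}
P.~Caputo, T.~M. Liggett, and T.~Richthammer.
\newblock Proof of Aldous' spectral gap conjecture.
\newblock {\em J. Amer. Math. Soc.}, 23(3):831--851, 2010.

\bibitem{DSC}
P.~Diaconis and L.~Saloff-Coste.
\newblock Comparison techniques for random walk on finite groups.
\newblock {\em Ann. Probab.}, 21(4):2131--2156, 1993.

\bibitem{DS}
P.~Diaconis and M.~Shahshahani.
\newblock Generating a random permutation with random transpositions.
\newblock {\em Z. Wahrsch. Verw. Gebiete}, 57(2):159--179, 1981.

\bibitem{ES}
B.~Efron and C.~Stein.
\newblock The jackknife estimate of variance.
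\newblock {\em Ann. Statist.}, 9(3):586--596, 1981.

\bibitem{HKS}
J.~Hermon, G.~Kozma, and J.~Salez.
\newblock Universality of cutoff for the exclusion process.
\newblock arXiv:2609.31187, 2026.

\bibitem{HS}
J.~Hermon and J.~Salez.
\newblock The interchange process on high-dimensional products.
\newblock {\em Ann. Appl. Probab.}, 31(1):84--98, 2021.

\bibitem{Steele}
J.~M. Steele.
\newblock An Efron--Stein inequality for nonsymmetric statistics.
\newblock {\em Ann. Statist.}, 14(2):753--758, 1986.

\bibitem{Wilson}
D.~B. Wilson.
\newblock Mixing times of lozenge tiling and card shuffling Markov chains.
\newblock {\em Ann. Appl. Probab.}, 14(1):274--325, 2004.

\end{thebibliography}

\end{document}
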